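\documentclass[11pt, a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\numberwithin{equation}{section}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rhat}{\hat{\mathbb{R}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title{Zeros of average characteristic polynomials of $\beta$-ensembles \\ and a Lee--Yang theorem for phases of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the $\beta$-ensemble of $n$ particles on the real line with an arbitrary reference measure, and its average characteristic polynomial
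\begin{equation*}
  P_n(z) = \E \prod^n_{i = 1} (z - x_i).
\end{equation*}
For $\beta = 2$ this is an orthogonal polynomial, by Heine's formula. For general $\beta$ no orthogonality is available. We prove that the basic theorems on zeros nevertheless hold for every $\beta > 0$. The zeros are real and simple, those of $P_n$ and $P_{n + 1}$ strictly interlace, Markov's monotonicity theorem holds, and a gap of the support contains at most $\lceil 1/\beta \rceil$ zeros. On a compact interval the zeros have the same limiting distribution as the particles. We derive the results from a Lee--Yang theorem: the average of $\prod_i f(x_i)$ does not vanish if the argument of $f$ has total variation less than $2\pi$ around the projective line. The constant $2\pi$ is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider the $\beta$-ensemble defined by the probability measure
\begin{equation} \label{eq:ensemble}
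  \frac{1}{C_n} \prod_{1 \leq i < j \leq n} \lvert x_i - x_j \rvert^{\beta} \prod^n_{i = 1} d\mu(x_i),
\end{equation}
where $\beta > 0$ and $C_n$ normalizes the measure. Here $\mu$ is a positive Borel measure on $\R$ with infinite support and finite moments of all orders. Its average characteristic polynomial is
\begin{equation} \label{eq:P_n}
  P_n(z) = P^{\mu}_n(z) = \E \prod^n_{i = 1} (z - x_i), \qquad P_0(z) = 1.
\end{equation}
This paper is about the location of the zeros of $P_n$.

If $\beta = 2$, Heine's formula identifies $P_n$ with the monic orthogonal polynomial of $\mu$. Its zeros are real and simple, and they interlace with those of $P_{n + 1}$. They move to the right when $\mu$ is multiplied by an increasing function, and a gap of $\supp \mu$ contains at most one of them; see \cite[Chapters 2, 3 and 6]{Szego}. They also have the same limiting distribution as the particles \cite{Simon}, a fact that Hardy \cite{Hardy} extended to a large class of determinantal processes. These results rest on orthogonality or on a recurrence relation.

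For general $\beta$, the polynomial $P_n$ is known for the classical weights. Aomoto's extension of the Selberg integral \cite{Aomoto} shows that it is a Jacobi polynomial for the Jacobi weight, and the Laguerre and Hermite cases are limits of this one; see \cite{Forrester}. For an arbitrary measure and $\beta = 1$, the reality of the zeros can be deduced from Purbhoo's theorem \cite{Purbhoo} on totally nonnegative matrices. An average of real-rooted polynomials is usually not real-rooted, and the structures behind these cases are absent for general $\beta$ and $\mu$. We know of no earlier result that decides whether the zeros of $P_n$ are real in this generality. The question is an immediate one to ask of Heine's formula, although we have not seen it printed as a conjecture.

The closest work concerns a different polynomial, the generating function of the number of particles in an interval, whose zeros were discussed by Forrester and Lebowitz \cite{Forrester-Lebowitz}. Nikeghbali \cite{Nikeghbali} recently proved, for every $\beta > 0$ and every continuous positive weight, that these zeros are real and simple for a half-line. He also proved that the joint generating function of the counts in three consecutive intervals does not vanish when its three variables lie in the upper half-plane \cite[Theorem 1.2 and Proposition 2.1]{Nikeghbali}. These are statements on $\E \prod_i f(x_i)$ for functions $f$ whose argument takes at most three values. In \eqref{eq:P_n} the argument of $f(x) = z - x$ takes a continuum of values. For large $\beta$ the three-interval theorem already fails for four intervals (Remark \ref{rmk:sharp}), so a condition of another kind is needed. We show that the right condition is a bound on the total variation of the argument.

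\subsection{Statement of main results}

Our first theorem extends the classical theory of zeros to all $\beta$.

\begin{thm} \label{thm:zeros}
  Let $\beta > 0$ and $n \geq 1$, and let $\mu$ be as in \eqref{eq:ensemble}.
  \begin{enumerate}
  \item \label{enu:real}
    (Reality) The zeros $\zeta_{n, 1}, \dotsc, \zeta_{n, n}$ of $P_n$ are real and simple, and they lie in the interior of the convex hull of $\supp \mu$. We label them in increasing order.
  \item \label{enu:interlace}
    (Interlacing) We have $\zeta_{n + 1, j} < \zeta_{n, j} < \zeta_{n + 1, j + 1}$ for $j = 1, \dotsc, n$.
  \item \label{enu:Markov}
    (Monotonicity) Let $W$ be a positive nondecreasing function such that $W\mu$ has finite moments of all orders. Then, for every $j$, the $j$-th zero of $P^{W\mu}_n$ is at least the $j$-th zero of $P^{\mu}_n$.
  \item \label{enu:gap}
    (Gaps) Each bounded component of $\R \setminus \supp \mu$ contains at most $\lceil 1/\beta \rceil$ zeros of $P_n$.
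  \end{enumerate}
\end{thm}

For $\beta \geq 1$, Item \ref{enu:gap} gives the classical bound of one zero. Some dependence on $\beta$ is unavoidable. If $\mu$ is symmetric, has no atoms, and has compact support that omits $0$, then $P_n(z) \to z^n$ as $\beta \to 0$, so all $n$ zeros eventually enter the same gap.

The second theorem compares the zeros with the particles. Its bound depends neither on $n$ nor on $\mu$.

\begin{thm} \label{thm:distribution}
  Suppose that $\supp \mu \subseteq [-1, 1]$. Then for all $\beta > 0$, $n \geq 1$ and $s > 1$,
  \begin{equation} \label{eq:potentials}
    0 \leq \sum^n_{j = 1} \log(s - \zeta_{n, j}) - \E \sum^n_{i = 1} \log(s - x_i) \leq \left\lceil \frac{1}{\beta} \right\rceil \log \frac{s + 1}{s - 1}.
  \end{equation}
  Consequently, if $\mu = \mu_n$ and $\beta = \beta_n$ vary with $n$ and $n\beta_n \to \infty$, then
  \begin{equation} \label{eq:same_limit}
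    \frac{1}{n} \sum^n_{j = 1} \delta_{\zeta_{n, j}} - \E \, \frac{1}{n} \sum^n_{i = 1} \delta_{x_i} \to 0 \quad \text{weakly}.
  \end{equation}
\end{thm}

Thus, whenever the particles on a compact interval converge to an equilibrium measure, so do the zeros. No assumption is made on the number of cuts or on the regularity of the potential.

\subsection{The Lee--Yang theorem} \label{subsec:Lee-Yang}

We regard $\Rhat = \R \cup \{ \infty \}$ as a circle with its cyclic order. Let $X \subseteq \Rhat$ be a Borel set. We call a symmetric Borel function $K \colon X \times X \to [0, \infty)$ an \emph{admissible kernel} if it vanishes exactly on the diagonal and
\begin{equation} \label{eq:admissible}
  K(a, c) K(b, d) \geq \max \{ K(a, b) K(c, d), \ K(a, d) K(b, c) \}
\end{equation}
for all distinct $a, b, c, d \in X$ in cyclic order. The two inequalities in \eqref{eq:admissible} are exchanged by a cyclic shift of the four points. By Ptolemy's identity, the kernel
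\begin{equation} \label{eq:K_beta}
  K(x, y) = \lvert x - y \rvert^{\beta}, \qquad K(x, \infty) = 1 \qquad (x, y \in \R)
\end{equation}
is admissible on $\Rhat$. We write $K_v$ for the function $K(v, \cdot)$.

For a finite positive measure $\nu$ on $X$ and a function $f$, we define the partition function
\begin{equation} \label{eq:Z_n}
  Z_n(\nu; f) = \frac{1}{n!} \int_{X^n} \prod_{1 \leq i < j \leq n} K(x_i, x_j) \prod^n_{i = 1} f(x_i) \, d\nu(x_i), \qquad Z_0(\nu; f) = 1.
\end{equation}
For $\theta \colon X \to \R$, we define the cyclic total variation
\begin{equation}
  \TV(\theta) = \sup \sum^m_{j = 1} \lvert \theta(y_{j + 1}) - \theta(y_j) \rvert, \qquad y_{m + 1} = y_1,
\end{equation}
where the supremum is over finite sequences $y_1, \dotsc, y_m \in X$ in cyclic order. If $\theta$ rises once and falls once around the circle, then $\TV(\theta) = 2 \osc \theta$, where $\osc \theta = \sup \theta - \inf \theta$.

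\begin{thm} \label{thm:Lee-Yang}
  Let $K$ be admissible, and let $f = \lvert f \rvert e^{i\theta}$ be a Borel function with $0 < Z_n(\nu; \lvert f \rvert) < \infty$. If $\TV(\theta) < 2\pi$, then $Z_n(\nu; f) \neq 0$.
\end{thm}

A function that is constant on three consecutive arcs has $\TV(\theta) = 2 \osc \theta$. Hence Theorem \ref{thm:Lee-Yang} contains the three-interval theorem of \cite{Nikeghbali}.

\begin{rmk} \label{rmk:sharp}
  For $\beta = 2$ the condition $\osc \theta < \pi$ is sufficient. Indeed, $Z_n$ is then a Hankel determinant, and the numerical range of its matrix omits $0$. For general $\beta$ no bound on the oscillation is sufficient, and the constant $2\pi$ cannot be increased even for phases of small oscillation.

  To see this, place $k$ particles on the vertices of a regular $2k$-gon, with the kernel $\lvert x - y \rvert^{\beta}$. Up to a factor that can be absorbed in $\nu$, this is the kernel \eqref{eq:K_beta} after a M\"obius transformation. Let $f = u$ on every second vertex and $f = 1$ on the others. As $\beta \to \infty$ the two inscribed regular $k$-gons dominate, and the normalized partition function tends to $1 + u^k$. So it has a zero tending to $u = e^{i\pi/k}$, where $\osc \theta = \pi/k$ and $\TV(\theta) = 2\pi$.
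\end{rmk}

\subsection{Specializations and other models}

\paragraph{Ratios, circular ensembles and unions of intervals}

Other choices of $f$ in Theorem \ref{thm:Lee-Yang} give the following results. We write $\C_{\pm}$ for the open upper and lower half-planes.

\begin{cor} \label{cor:special}
  Let $\beta > 0$.
  \begin{enumerate}
  \item
    In the ensemble \eqref{eq:ensemble}, put $D(z) = \prod_i (z - x_i)$. For $z, z' \in \C_+$, both $\E[D(z)/D(z')]$ and $\E[D(z) \overline{D(z')}]$ are nonzero.
  \item
    For the ensemble \eqref{eq:ensemble} on the unit circle, with any finite measure $\mu$ of infinite support, all zeros of $P_n$ lie in the closed unit disc.
  \item
    If $A$ is a union of $k$ intervals, then $\E \, u^{\# \{ i \,:\, x_i \in A \}}$ has no zeros in the sector $\lvert \arg u \rvert < \pi/k$.
  \end{enumerate}
\end{cor}

\paragraph{Muttalib--Borodin and Riesz gases}

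Part of Theorem \ref{thm:zeros} uses nothing but admissibility.

\begin{prop} \label{prop:general}
  Let $X \subseteq \R$, and let $K$ be admissible on $X \cup \{ \infty \}$ with $K_{\infty} = 1$ on $X$. Let $\mu$ be a finite measure on $X$ with $0 < Z_k(\mu; 1 + \lvert x \rvert) < \infty$ for $k = n, n + 1$, and put $P_k(z) = Z_k(\mu; z - x)/Z_k(\mu; 1)$. Then $P_n$ and $P_{n + 1}$ have only real zeros, and
  \begin{equation} \label{eq:Pick}
    \im \frac{P_{n + 1}(z)}{P_n(z)} > 0, \qquad z \in \C_+.
  \end{equation}
  Moreover, Item \ref{enu:Markov} of Theorem \ref{thm:zeros} holds whenever $Z_n(\mu; (1 + \lvert x \rvert) W) < \infty$.
\end{prop}

Admissibility is preserved by products and by increasing changes of variable. So the proposition applies to the kernels $\lvert x - y \rvert^{\beta_1} \lvert x^{\alpha} - y^{\alpha} \rvert^{\beta_2}$ on $[0, \infty)$ with $\alpha, \beta_1, \beta_2 > 0$, which include the Muttalib--Borodin ensembles \cite{Borodin}. It also applies to $K(x, y) = e^{-U(\lvert x - y \rvert)}$, $x \neq y$, for every convex nonincreasing $U$, and hence to the one-dimensional Riesz gases.

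\subsection{Organization of the paper}

In Section \ref{sec:finite} we prove Theorem \ref{thm:Lee-Yang} on finite sets, by induction on the number of sites. At each step we first treat a phase supported on one arc. We then pass to all phases with $\TV(\theta) < 2\pi$ by means of an analytic disc, a device from the theory of tube domains (see the treatment of Bochner's theorem in \cite[Section 2.5]{Hormander}). Two other ideas are taken from \cite[Section 2]{Nikeghbali}: to give a separate variable to the sites next to the end of an interval, and to read the monotonicity of an argument from the zeros of a polynomial in one variable. No result of \cite{Nikeghbali} is assumed.

Theorem \ref{thm:Lee-Yang} and Corollary \ref{cor:special} are proved in Section \ref{sec:proof_LY}. Proposition \ref{prop:general} and Theorem \ref{thm:zeros} are proved in Section \ref{sec:proof_zeros}, and Theorem \ref{thm:distribution} in Section \ref{sec:proof_distribution}. Appendix \ref{app:multiple} contains a standard lemma on multiple zeros.

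\section{Partition functions on finite sets} \label{sec:finite}

In this section $K$ is a fixed admissible kernel on $X$. For a finite set $V \subseteq X$ and $f \in \C^V$, put
\begin{equation}
  Z^V_n(f) = \sum_{S \subseteq V, \ \lvert S \rvert = n} \ \prod_{\{ x, y \} \subseteq S} K(x, y) \prod_{x \in S} f(x).
\end{equation}
Since $K$ vanishes on the diagonal, this is \eqref{eq:Z_n} for the counting measure on $V$. For $v \in V$ and $n \geq 1$,
\begin{equation} \label{eq:deletion}
  Z^V_n(f) = Z^{V \setminus \{ v \}}_n(f) + f(v) Z^{V \setminus \{ v \}}_{n - 1}(K_v f).
\end{equation}
A \emph{weight} is a function $w \colon V \to (0, \infty)$, and an \emph{arc} is a set of cyclically consecutive points of $V$.

We say that $V$ is \emph{zero-free} if $Z^V_n(w e^{i\theta}) \neq 0$ for all $0 \leq n \leq \lvert V \rvert$, all weights $w$, and all $\theta$ with $\TV(\theta) < 2\pi$. The pairs $(\log w, \theta)$ in question form a convex open set. So for zero-free $V$ there is a unique continuous branch
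\begin{equation}
  \Theta^V_n(w, \theta) = \arg Z^V_n(w e^{i\theta}) \qquad \text{with} \qquad \Theta^V_n(w, 0) = 0.
\end{equation}
It is odd in $\theta$, and it does not change when $w$ is multiplied by a positive constant.

\begin{prop} \label{prop:finite}
  Every finite subset of $X$ is zero-free.
\end{prop}

\subsection{From one arc to bounded variation}

\begin{lemma} \label{lem:disc}
  Suppose that $Z^V_n(w e^{i\varphi \one_I}) \neq 0$ for all $0 \leq n \leq \lvert V \rvert$, all weights $w$, all arcs $I$ and all $\varphi \in [0, \pi)$. Then $V$ is zero-free.
\end{lemma}

\begin{proof}
  Let $\TV(\theta) < 2\pi$. For $\min \theta \leq t < \max \theta$, the set $\{ \theta > t \}$ is a disjoint union of $k(t)$ maximal arcs. Each of these has two ends, so $\int 2k(t) \, dt = \TV(\theta)$. Hence
  \begin{equation}
    \theta = \min \theta + \sum^m_{j = 1} \varphi_j \one_{I_j}, \qquad \varphi_j > 0, \qquad \sum^m_{j = 1} \varphi_j = \frac{1}{2} \TV(\theta) < \pi,
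  \end{equation}
  where the $I_j$ are arcs. By homogeneity we may assume that $\min \theta = 0$.

  Fix $\Phi$ with $\sum_j \varphi_j < \Phi < \pi$. Since $\sum_j \varphi_j/\Phi < 1$, there are smooth functions $u_1, \dotsc, u_m$ on the unit circle with disjoint supports, such that $0 \leq u_j \leq \Phi$ and $u_j$ has mean value $\varphi_j$. Let $G_j$ be holomorphic in the unit disc and continuous on its closure, with $\im G_j = u_j$ on the circle and $G_j(0) = i\varphi_j$. For $t \in [0, 1]$ define
  \begin{equation}
    H_t(\xi) = Z^V_n \Big( w \exp \Big( t \sum^m_{j = 1} G_j(\xi) \one_{I_j} \Big) \Big), \qquad \lvert \xi \rvert \leq 1.
  \end{equation}
  At a point of the circle at most one $G_j(\xi)$ is not real, and its imaginary part lies in $[0, \Phi]$. The real parts only change the weight. So by hypothesis $H_t$ has no zero on the circle, for any $t \in [0, 1]$. The function $H_0$ is a positive constant. By the argument principle $H_1$ has no zero in the disc. In particular $Z^V_n(w e^{i\theta}) = H_1(0) \neq 0$.
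\end{proof}

\subsection{Two inequalities for the argument}

In this subsection we assume that $M \geq 1$ and that all subsets of $X$ with at most $M$ points are zero-free. We list $V = \{ v_1, \dotsc, v_M \}$ in cyclic order from an arbitrary starting point, and monotonicity refers to this list. We let $\theta$ be nondecreasing, with
\begin{equation} \label{eq:monotone_theta}
  \theta_- = \theta(v_1), \qquad \theta_+ = \theta(v_M), \qquad \theta_+ - \theta_- < \pi.
\end{equation}
Then $\TV(\theta) = 2(\theta_+ - \theta_-) < 2\pi$.

\begin{lemma} \label{lem:monotone}
  If $w$ and $w'$ are weights and $w'/w$ is nondecreasing, then $\Theta^V_n(w', \theta) \geq \Theta^V_n(w, \theta)$ for $0 \leq n \leq M$.
\end{lemma}

\begin{proof}
  Up to a constant, $w'/w$ is a product of functions $t^{\one_J}$ with $t \geq 1$ and $J = \{ v_k, \dotsc, v_M \}$, $k \geq 2$. So it is enough to show that the argument of the polynomial
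  \begin{equation*}
    q(u) = Z^V_n(u^{\one_J} w e^{i\theta})
  \end{equation*}
  is nondecreasing on $(0, \infty)$. Put $r = \theta_+ - \theta_-$. For $0 \leq \psi < \pi$,
  \begin{equation}
    \TV(\theta - \psi \one_J) \leq r + \psi + \lvert r - \psi \rvert = 2 \max(r, \psi) < 2\pi,
  \end{equation}
  where $\lvert r - \psi \rvert$ is the contribution of the step from $v_M$ back to $v_1$. Hence $q$ has no zeros in $\C_- \cup (0, \infty)$. If $u_1, u_2, \dotsc$ are its zeros, then for $t > 0$
  \begin{equation*}
    \frac{d}{dt} \arg q(t) = \sum_l \frac{\im u_l}{\lvert t - u_l \rvert^2} \geq 0. \qedhere
  \end{equation*}
\end{proof}

\begin{lemma} \label{lem:insertion}
  Let $v \in X \setminus V$ be such that $v, v_1, \dotsc, v_M$ are in cyclic order. Then for $1 \leq n \leq M$ and every weight $w$,
  \begin{equation} \label{eq:insertion}
    \theta_- \leq \Theta^V_n(w, \theta) - \Theta^V_{n - 1}(K_v w, \theta) \leq \theta_+.
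  \end{equation}
\end{lemma}

\begin{proof}
  We first prove the corresponding inequality for the two neighbours of $v$, that is,
  \begin{equation} \label{eq:end_site}
    \theta_- \leq \Theta^V_n(w, \theta) - \Theta^{V \setminus \{ y \}}_{n - 1}(K_y w, \theta) \leq \theta_+, \qquad y \in \{ v_1, v_M \}.
  \end{equation}
  By \eqref{eq:deletion}, $Z^V_n(w e^{i\theta}) = A + w(y) e^{i\theta(y)} B$, where $A$ and $B$ do not depend on $w(y)$ or $\theta(y)$. Here $B = Z^{V \setminus \{ y \}}_{n - 1}(K_y w e^{i\theta})$ is nonzero.

  Replace $\theta(y)$ by any $\psi \in (\theta_+ - \pi, \theta_- + \pi)$. The new phase is still nondecreasing on $V \setminus \{ y \}$, and $y$ is at an end of the list. So its cyclic variation is twice its oscillation, which is less than $2\pi$. Hence $A/B \neq -\rho e^{i\psi}$ for all such $\psi$ and all $\rho > 0$. This means that $A/B$ lies in the closed convex sector
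  \begin{equation*}
    \{ \rho e^{i\alpha} : \rho \geq 0, \ \theta_- \leq \alpha \leq \theta_+ \}.
  \end{equation*}
  So does $Z^V_n(w e^{i\theta})/B = A/B + w(y) e^{i\theta(y)}$. This proves \eqref{eq:end_site} modulo $2\pi$. The same holds with $t\theta$ in place of $\theta$ for every $t \in [0, 1]$, and \eqref{eq:end_site} follows by continuity from $t = 0$.

  Next we compare $v$ with its neighbours. For $1 < j < k$, apply \eqref{eq:admissible} to $v, v_1, v_j, v_k$. It gives
  \begin{equation*}
    K(v, v_j) K(v_1, v_k) \geq K(v, v_k) K(v_1, v_j).
  \end{equation*}
  So $K_{v_1}/K_v$ is nondecreasing on $V$, and it vanishes at $v_1$. In the same way, \eqref{eq:admissible} applied to $v_j, v_k, v_M, v$ with $j < k < M$ shows that $K_{v_M}/K_v$ is nonincreasing, and it vanishes at $v_M$. Replace each of these two zero values by a small $\delta > 0$, apply Lemma \ref{lem:monotone}, and let $\delta \to 0$. We obtain
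  \begin{equation} \label{eq:sandwich}
    \Theta^{V \setminus \{ v_M \}}_{n - 1}(K_{v_M} w, \theta) \leq \Theta^V_{n - 1}(K_v w, \theta) \leq \Theta^{V \setminus \{ v_1 \}}_{n - 1}(K_{v_1} w, \theta).
  \end{equation}
  The branches of the argument pass to the limit, because the partition functions with phase $t\theta$ converge uniformly in $t \in [0, 1]$ to a limit without zeros. Now \eqref{eq:end_site} and \eqref{eq:sandwich} imply \eqref{eq:insertion}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:finite}}

Sets with at most one point are zero-free. Suppose that all sets with at most $M$ points are zero-free, and let $\lvert V' \rvert = M + 1$. We verify the hypothesis of Lemma \ref{lem:disc} for $V'$. Let $I$ be an arc of $V'$, and let $\theta = \varphi \one_I$ with $0 \leq \varphi < \pi$. If $n \in \{ 0, M + 1 \}$, or if $I$ is empty or equal to $V'$, all terms of $Z^{V'}_n(w e^{i\theta})$ have the same argument and there is nothing to prove.

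Otherwise let $v$ be the last point of $I$, and list $V = V' \setminus \{ v \}$ in cyclic order starting after $v$. On this list $\theta$ is nondecreasing, with values in $\{ 0, \varphi \}$. By \eqref{eq:deletion},
\begin{equation}
  \frac{Z^{V'}_n(w e^{i\theta})}{Z^V_{n - 1}(K_v w e^{i\theta})} = \frac{Z^V_n(w e^{i\theta})}{Z^V_{n - 1}(K_v w e^{i\theta})} + w(v) e^{i\varphi}.
\end{equation}
The first term on the right has argument in $[0, \varphi]$ by Lemma \ref{lem:insertion}. Since $\varphi < \pi$, the sum is nonzero. So $V'$ is zero-free by Lemma \ref{lem:disc}, and the induction is complete. \qed

\medskip

From now on, Lemmas \ref{lem:monotone} and \ref{lem:insertion} are available for all finite sets.

\section{Proof of Theorem \ref{thm:Lee-Yang} and Corollary \ref{cor:special}} \label{sec:proof_LY}

\subsection{Approximation by finite sets} \label{subsec:approximation}

Let $y_1, y_2, \dotsc$ be independent points with law $\nu/\nu(X)$, and put
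\begin{equation}
  \nu_N = \frac{\nu(X)}{N} \sum^N_{j = 1} \delta_{y_j}.
\end{equation}
Let $h$ be a symmetric function in $L^1(\nu^{\otimes n})$ that vanishes whenever two of its arguments coincide. Up to a deterministic factor tending to $\nu(X)^n$, the integral $\int h \, d\nu^{\otimes n}_N$ is the $U$-statistic
\begin{equation*}
  \binom{N}{n}^{-1} \sum_{j_1 < \dotsb < j_n \leq N} h(y_{j_1}, \dotsc, y_{j_n}).
\end{equation*}
Hoeffding's strong law \cite{Hoeffding} says that a $U$-statistic with integrable kernel converges almost surely to its mean. Hence
\begin{equation} \label{eq:U-statistics}
  \int h \, d\nu^{\otimes n}_N \to \int h \, d\nu^{\otimes n} \quad \text{almost surely}.
\end{equation}
In each use below only countably many $h$ occur. We fix a realization for which \eqref{eq:U-statistics} holds for all of them, and for which all $y_j$ lie in $\supp \nu$.

\subsection{Proof of Theorem \ref{thm:Lee-Yang}}

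The function $\theta$ is bounded. So
\begin{equation*}
  F_N(t) = Z_n(\nu_N; \lvert f \rvert e^{it\theta}) \qquad \text{and} \qquad F(t) = Z_n(\nu; \lvert f \rvert e^{it\theta})
\end{equation*}
are entire, and $\lvert F_N(t) \rvert \leq F_N(0) e^{n \lvert t \rvert \sup \lvert \theta \rvert}$. By \eqref{eq:U-statistics}, $F_N(t) \to F(t)$ for rational $t$. By Vitali's theorem the convergence is locally uniform in $\C$.

For large $N$ we have $F_N(0) > 0$, so the finite set $\{ y_j : j \leq N, \ f(y_j) \neq 0 \}$ has at least $n$ points. Proposition \ref{prop:finite} applied to this set shows that $F_N$ has no zeros in the strip $\lvert \re t \rvert \TV(\theta) < 2\pi$, since $\im t$ only changes the weight. As $F(0) > 0$, Hurwitz's theorem shows that $F$ has no zeros there either. The strip contains $t = 1$. \qed

\subsection{Proof of Corollary \ref{cor:special}}

Suppose that a point goes once around a Euclidean circle, and that $0$ lies outside the closed disc it bounds. Then its argument rises once and falls once, and has oscillation less than $\pi$. So its cyclic variation is less than $2\pi$.

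For Part 1 we may assume that $z \neq z'$. The map $x \mapsto (z - x)/(z' - x)$ sends $\Rhat$ to a circle of this kind, because it sends $\C_-$ onto a bounded disc that does not contain $0$, and it does not vanish on $\Rhat$. The function $(z - x) \overline{(z' - x)}$ has the same argument. Theorem \ref{thm:Lee-Yang} applies to both functions.

For Part 2, identify the unit circle with $\Rhat$ as a cyclically ordered set. The kernel $\lvert x - y \rvert^{\beta}$ is admissible by Ptolemy's identity. For $\lvert z \rvert > 1$, the function $z - x$ traces a circle of the kind above.

For Part 3, note that $\TV(\varphi \one_A) \leq 2k \lvert \varphi \rvert$. \qed

\section{Proof of Proposition \ref{prop:general} and Theorem \ref{thm:zeros}} \label{sec:proof_zeros}

\subsection{Proof of Proposition \ref{prop:general}} \label{subsec:real}

First let $\mu$ be supported on a finite set $V \subseteq \R$ with $\lvert V \rvert \geq n + 1$ and masses $w$. We list $V$ in increasing order, so that the list starts after $\infty$. For $z \in \C_+$ put
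\begin{equation}
  w_z(x) = w(x) \lvert z - x \rvert, \qquad \theta_z(x) = \arg(z - x) \in (0, \pi).
\end{equation}
The function $\theta_z$ is increasing, so it satisfies \eqref{eq:monotone_theta}. For $k = n, n + 1$, Proposition \ref{prop:finite} gives
\begin{equation*}
  Z^V_k(w) P_k(z) = Z^V_k(w_z e^{i\theta_z}) \neq 0.
\end{equation*}
Since $P_k$ has real coefficients, all its zeros are real. Lemma \ref{lem:insertion} with $v = \infty$ shows that $\arg(P_{n + 1}(z)/P_n(z)) \in (0, \pi)$, which is \eqref{eq:Pick}.

Next, we have
\begin{equation} \label{eq:Theta_zeros}
  \Theta^V_n(w_z, \theta_z) = \sum^n_{j = 1} \arg(z - \zeta_{n, j}), \qquad z \in \C_+,
\end{equation}
where the arguments on the right are taken in $(0, \pi)$. Indeed, both sides are continuous arguments of $P_n$ on $\C_+$, and both tend to $0$ along $z = R + i$ as $R \to +\infty$. Let $\mathcal{N}(s)$ be the number of zeros of $P_n$ in $(s, \infty)$, counted with multiplicity. If $s \in \R$ is not a zero, then \eqref{eq:Theta_zeros} tends to $\pi \mathcal{N}(s)$ as $z \to s$. By Lemma \ref{lem:monotone}, replacing $w$ by $Ww$ does not decrease the left side of \eqref{eq:Theta_zeros}. So it does not decrease $\mathcal{N}(s)$, for all but finitely many $s$. This is Item \ref{enu:Markov} of Theorem \ref{thm:zeros}.

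For general $\mu$, let $\mu_N$ be the measures of Section \ref{subsec:approximation}. By \eqref{eq:U-statistics}, the monic polynomials built from $\mu_N$ and $W\mu_N$ converge coefficientwise to those built from $\mu$ and $W\mu$. So the reality and the monotonicity of the zeros pass to the limit. We also obtain $\im(P_{n + 1}/P_n) \geq 0$ on $\C_+$. The quotient is not constant, so the inequality is strict. \qed

\subsection{Simple zeros and strict interlacing}

For the rest of the paper $K$ is the kernel \eqref{eq:K_beta}. This kernel satisfies \eqref{eq:admissible} with room to spare, so it can be perturbed in both directions. We use this to exclude multiple zeros.

Let
\begin{equation*}
  \varrho(x, y) = \frac{2 \lvert x - y \rvert}{\sqrt{(1 + x^2)(1 + y^2)}} \leq 2
\end{equation*}
be the chordal metric, extended to $\Rhat$ by continuity.

\begin{lemma} \label{lem:perturbation}
  Let $g \colon \Rhat \to \R$ be $L$-Lipschitz for $\varrho$. Then $K(x, y) e^{\epsilon g(x) g(y)}$ is admissible for real $\epsilon$ with $8L^2 \lvert \epsilon \rvert \leq \beta$.
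\end{lemma}

\begin{proof}
  Let $a, b, c, d$ be distinct and in cyclic order, and put $\kappa = \varrho(a, d) \varrho(b, c) \leq 4$. Cross-ratios can be computed with $\varrho$. So Ptolemy's identity gives
  \begin{equation}
    \log \frac{K(a, c) K(b, d)}{K(a, b) K(c, d)} = \beta \log \left( 1 + \frac{\kappa}{\varrho(a, b) \varrho(c, d)} \right) \geq \beta \log \left( 1 + \frac{\kappa}{4} \right) \geq \frac{\beta \kappa}{8}.
  \end{equation}
  The perturbation adds $\epsilon (g(a) - g(d))(g(c) - g(b))$ to the left side, and this is at most $\lvert \epsilon \rvert L^2 \kappa$ in absolute value. The other inequality in \eqref{eq:admissible} follows by a cyclic shift.
\end{proof}

The next lemma is proved in \cite[Theorem 1.2]{Nikeghbali} for half-lines and continuous positive weights. We need it for general measures, including those with an atom at $\infty$.

\begin{lemma} \label{lem:simple}
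  Let $\nu$ be a finite measure on $\Rhat$ whose restriction to $\R$ has finite moments of all orders, and suppose that $Z_n(\nu; 1) > 0$. Let $I$ be an arc of $\Rhat$. Then the polynomial $Q(u) = Z_n(\nu; u^{\one_I})$ has no multiple zero in $(-\infty, 0)$.
\end{lemma}

\begin{proof}
  We use induction on $n$. For $n \leq 1$, $Q$ is a nonzero polynomial of degree at most $1$. Let $n \geq 2$, suppose that $u_0 < 0$ is a multiple zero, and put $f = u^{\one_I}_0$.

  Let $g$ be Lipschitz for $\varrho$, and define $Q_{\epsilon}$ like $Q$, but with the kernel of Lemma \ref{lem:perturbation}. By Theorem \ref{thm:Lee-Yang}, $Q_{\epsilon}$ has only real zeros for all small $\epsilon$ of either sign. Lemma \ref{lem:multiple} in the appendix then gives
  \begin{equation}
    0 = \left. \frac{\partial}{\partial \epsilon} Q_{\epsilon}(u_0) \right\rvert_{\epsilon = 0} = \frac{1}{2} \iint g(x) g(y) \, d\Lambda(x, y),
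  \end{equation}
  where $\Lambda$ is the finite symmetric signed measure
  \begin{equation}
    d\Lambda(x, y) = K(x, y) f(x) f(y) Z_{n - 2}(\nu; K_x K_y f) \, d\nu(x) \, d\nu(y).
  \end{equation}
  By polarization, $\Lambda$ annihilates all products $g_1(x) g_2(y)$ of Lipschitz functions. Their span is dense in $C(\Rhat^2)$, so $\Lambda = 0$. Hence, for $\nu$-almost every $x$,
  \begin{equation} \label{eq:pair_vanishing}
    K_x(y) f(y) Z_{n - 2}(\nu; K_x K_y f) = 0 \qquad \text{for $\nu$-almost every $y$}.
  \end{equation}

  Put $Q^x(u) = Z_{n - 1}(K_x \nu; u^{\one_I})$. The integral of \eqref{eq:pair_vanishing} over $y \in \Rhat$ is $(n - 1) Q^x(u_0)$, and its integral over $y \in I$ is $u_0 (Q^x)'(u_0)$. So $Q^x(u_0) = (Q^x)'(u_0) = 0$ for almost every $x$. On the other hand,
  \begin{equation*}
    \int Q^x(1) \, d\nu(x) = n Z_n(\nu; 1) > 0.
  \end{equation*}
  So we can choose such an $x$ with $Q^x(1) > 0$. The measure $K_x \nu$ satisfies the assumptions of the lemma with $n - 1$ particles, and this contradicts the induction hypothesis.
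\end{proof}

\begin{proof}[Proof of Items \ref{enu:real} and \ref{enu:interlace} of Theorem \ref{thm:zeros}]
  We claim that for every $m \geq 1$ and $c \in \R$, the polynomial
  \begin{equation} \label{eq:pencil}
    F(z) = Z_m(\mu; z - x) + c Z_{m - 1}(\mu; z - x)
  \end{equation}
  has only simple zeros. By \eqref{eq:Pick} its zeros are real. Suppose that $s$ is a multiple zero, and put $\nu = \lvert s - x \rvert \mu + \lvert c \rvert \delta_{\infty}$. Choose an arc $I$ and a function $g$ on $\R$ by
  \begin{equation*}
    \begin{cases}
      I = (s, \infty), \quad g = \one_{(s, \infty)}, & c \geq 0, \\
      I = (s, \infty) \cup \{ \infty \}, \quad g = \one_{(-\infty, s)}, & c < 0.
    \end{cases}
  \end{equation*}
  Let $Q(u) = Z_m(\nu; u^{\one_I})$, and let $F_{\epsilon}$ be \eqref{eq:pencil} with $e^{\epsilon g} \mu$ in place of $\mu$. At most one particle can occupy $\infty$, and $\nu$ has no atom at $s$. Therefore
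  \begin{equation}
    F_{\epsilon}(s) =
    \begin{cases}
      Q(-e^{\epsilon}), & c \geq 0, \\
      e^{m\epsilon} Q(-e^{-\epsilon}), & c < 0.
    \end{cases}
  \end{equation}
  Every $F_{\epsilon}$ has only real zeros, by \eqref{eq:Pick} applied to $e^{\epsilon g} \mu$. So Lemma \ref{lem:multiple} shows that $\epsilon \mapsto F_{\epsilon}(s)$ vanishes to second order at $0$. Thus $-1$ is a multiple zero of $Q$. Since $\supp \mu$ is infinite, $Z_m(\nu; 1) > 0$, and we have a contradiction with Lemma \ref{lem:simple}. This proves the claim.

  Taking $c = 0$, we see that every $P_n$ has simple zeros. If $P_n$ and $P_{n + 1}$ had a common zero $s$, then $P'_n(s) \neq 0$, and a suitable $c$ would make $s$ a multiple zero of \eqref{eq:pencil} with $m = n + 1$. So they have no common zero. The zeros and poles of a real rational function that maps $\C_+$ to itself strictly interlace. Hence \eqref{eq:Pick} gives Item \ref{enu:interlace}.

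  Finally, if $s \geq \sup \supp \mu$ or $s \leq \inf \supp \mu$, then $\prod_i (s - x_i)$ has a fixed sign and is not almost surely zero. So $P_n(s) \neq 0$, which completes Item \ref{enu:real}.
\end{proof}

Item \ref{enu:Markov} is contained in Proposition \ref{prop:general}.

\subsection{Zeros in a gap}

Moving an extra particle within a gap changes $\Theta^V_n$ by at most the oscillation of the phase. The factor $\lvert s - x \rvert$ acts like $1/\beta$ extra particles placed at $s$. The next lemma combines these two observations. We use the convention $\lvert \infty - x \rvert = 1$.

\begin{lemma} \label{lem:shift}
  Let $V \subseteq \R$ be finite with $\lvert V \rvert > n$. Let $v, v' \in \Rhat \setminus V$ lie between the same two cyclically consecutive points of $V$, and list $V$ in cyclic order starting after $v$. Let $\theta$ be monotone on this list with $\osc \theta < \pi$, and put $\rho(x) = \lvert v' - x \rvert / \lvert v - x \rvert$. Then for every weight $w$ and $0 \leq \gamma \leq 1$,
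  \begin{equation} \label{eq:shift}
    \lvert \Theta^V_n(\rho^{\gamma} w, \theta) - \Theta^V_n(w, \theta) \rvert \leq \lceil 1/\beta \rceil \osc \theta.
  \end{equation}
\end{lemma}

\begin{proof}
  Since $\Theta^V_n$ is odd in $\theta$, we may assume that $\theta$ is nondecreasing. Put $\tilde{w} = w/K_v$, so that $w = K_v \tilde{w}$ and $\rho^{\beta} w = K_{v'} \tilde{w}$. Apply Lemma \ref{lem:insertion} with $n + 1$ particles, once to $v$ and once to $v'$. It shows that both $\Theta^V_n(w, \theta)$ and $\Theta^V_n(\rho^{\beta} w, \theta)$ lie in the interval
  \begin{equation*}
    [\Theta^V_{n + 1}(\tilde{w}, \theta) - \theta_+, \ \Theta^V_{n + 1}(\tilde{w}, \theta) - \theta_-].
  \end{equation*}
  So they differ by at most $\osc \theta$. Repeating this $\lceil 1/\beta \rceil$ times, we obtain the bound \eqref{eq:shift} for $\gamma = \beta \lceil 1/\beta \rceil \geq 1$.

  The function $\rho$ is monotone on the list. Indeed, it is the modulus of a real M\"obius function that has no zero or pole on the arc from the first point of the list to the last. By Lemma \ref{lem:monotone}, $\Theta^V_n(\rho^{\gamma} w, \theta)$ is monotone in $\gamma$. Hence the bound also holds for $0 \leq \gamma \leq 1$.
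\end{proof}

\begin{proof}[Proof of Item \ref{enu:gap} of Theorem \ref{thm:zeros}]
  The approximating measures $\mu_N$ are supported in $\supp \mu$, their polynomials have real zeros converging to those of $P_n$, and a gap is an open interval. So it is enough to treat a measure with finite support $V$, $\lvert V \rvert > n$, and masses $w$.

  Let $s < s'$ be such that $[s, s'] \cap V = \emptyset$ and neither point is a zero of $P_n$. Put $I = V \cap (s, \infty)$. On the list of $V$ that starts after $s$, the phase $\varphi \one_I$ is nonincreasing for $0 < \varphi < \pi$. In the notation of Section \ref{subsec:real}, Lemma \ref{lem:shift} gives
  \begin{equation} \label{eq:gap_bound}
    \lvert \Theta^V_n(w_{s'}, \varphi \one_I) - \Theta^V_n(w_s, \varphi \one_I) \rvert \leq \lceil 1/\beta \rceil \varphi.
  \end{equation}

  The point $(\log w_s, \pi \one_I)$ lies in the closure of the convex domain of $\Theta^V_n$. The partition function equals $Z^V_n(w) P_n(s) \neq 0$ there. So $\Theta^V_n$ extends continuously to this point. Approaching it along $(\log w_z, \theta_z)$ with $z \to s$, we see from \eqref{eq:Theta_zeros} that the limiting value is $\pi \mathcal{N}(s)$. The same holds at $s'$. Letting $\varphi \to \pi$ in \eqref{eq:gap_bound}, we obtain $\mathcal{N}(s) - \mathcal{N}(s') \leq \lceil 1/\beta \rceil$.
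\end{proof}

\section{Proof of Theorem \ref{thm:distribution}} \label{sec:proof_distribution}

Fix $s > 1$, and put $g(x) = \log(s - x)$ and $S = \sum_i g(x_i)$. Then
\begin{equation}
  \sum^n_{j = 1} \log(s - \zeta_{n, j}) = \log P_n(s) = \log \E \, e^S.
\end{equation}
The lower bound in \eqref{eq:potentials} is Jensen's inequality.

For the upper bound, \eqref{eq:U-statistics} allows us to assume that $\mu$ has finite support $V \subseteq [-1, 1]$, with $\lvert V \rvert > n$ and masses $w$. Let $\E_{\gamma}$ denote expectation in the ensemble with masses $(s - x)^{\gamma} w(x)$. As $\epsilon \to 0$,
\begin{equation}
  \Theta^V_n((s - x)^{\gamma} w, \epsilon g) = \arg \E_{\gamma} \, e^{i\epsilon S} = \epsilon \, \E_{\gamma} S + O(\epsilon^2).
\end{equation}
Apply Lemma \ref{lem:shift} with $v = \infty$, $v' = s$ and the monotone phase $\theta = \epsilon g$. Dividing by $\epsilon > 0$ and letting $\epsilon \to 0$, we find that for $0 \leq \gamma \leq 1$
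\begin{equation}
  \lvert \E_{\gamma} S - \E_0 S \rvert \leq \left\lceil \frac{1}{\beta} \right\rceil \osc g \leq \left\lceil \frac{1}{\beta} \right\rceil \log \frac{s + 1}{s - 1}.
\end{equation}
Since $\log \E \, e^S = \int^1_0 \E_{\gamma} S \, d\gamma$, this proves \eqref{eq:potentials}.

By Theorem \ref{thm:zeros}, both measures in \eqref{eq:same_limit} are probability measures on $[-1, 1]$. Let $\sigma$ be a subsequential weak limit of their difference. If $n\beta_n \to \infty$, then $\lceil 1/\beta_n \rceil/n \to 0$, and \eqref{eq:potentials} gives
\begin{equation*}
  \int \log(s - x) \, d\sigma(x) = 0, \qquad s > 1.
\end{equation*}
Expanding at $s = \infty$, we see that all moments of $\sigma$ vanish. Hence $\sigma = 0$. \qed

\appendix

\section{Multiple zeros in real-rooted families} \label{app:multiple}

The following fact is well known in the perturbation theory of hyperbolic polynomials. We include the short proof.

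\begin{lemma} \label{lem:multiple}
  Let $F(z, \epsilon)$ be a real polynomial in $z$ of bounded degree, with coefficients that are real analytic in $\epsilon$ near $0$. Suppose that for all small real $\epsilon$ of either sign, $F(\cdot, \epsilon)$ is not identically zero and has only real zeros. If $s$ is a multiple zero of $F(\cdot, 0)$, then $\partial_{\epsilon} F(s, 0) = 0$.
\end{lemma}

\begin{proof}
  Write $F(z, 0) = a(z - s)^k + O((z - s)^{k + 1})$ with $a \neq 0$ and $k \geq 2$. Suppose that $b = \partial_{\epsilon} F(s, 0) \neq 0$. As $\delta \to 0_+$,
  \begin{equation*}
    \delta^{-k} F(s + \delta \xi, \pm \delta^k) \to a \xi^k \pm b
  \end{equation*}
  locally uniformly in $\xi \in \C$. For at least one choice of sign the limit has a non-real zero. By Hurwitz's theorem, $F(\cdot, \pm \delta^k)$ then has a non-real zero for small $\delta$, contrary to the assumption.
\end{proof}

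\end{document}
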